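\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gm}{g_{\max}}
\begin{document}

\title{\bf Neutral-current bounds on the charged gauge bosons of fermiophobic and general extensions of the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study extensions of the Standard Model with an arbitrary compact gauge group and an arbitrary Higgs sector. We prove that, at tree level and exactly in all masses and mixing angles, one coefficient $C$ of the four-electron interaction due to $Z'$ exchange bounds the charged gauge boson spectrum. Bosons that do not couple to the electron obey $e^4\sum_i Q_i^2/m_i^2\le g_*^2C$, where $g_*$ measures their coupling to the neutral scalars, and the constant is optimal. For a single boson of unit charge, $g_*^2$ can be replaced by $(n+1)\gm^2$, where $\gm$ is the largest non-abelian coupling and $n$ the largest scalar charge. No factor smaller than $n$ is possible. We also obtain optimal upper bounds on $W'$ exchange and on the lightest $Z'$ mass. Thus the subordination of the charged sector to the neutral and Higgs sectors, previously found numerically in one fermiophobic model, follows from gauge invariance in all of them. If the $Z'$ bosons are heavy on the LEP2 scale, existing data require $g_*m>0.5$~TeV for a fermiophobic $W'$, whatever the gauge group and the decay modes.
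\end{abstract}

\section{Introduction}

Adding a non-abelian factor to the electroweak group of the Standard Model (SM) typically brings in new charged and neutral vector bosons, $W'$ and $Z'$. The simplest examples are based on $SU(2)_L\times SU(2)_R\times U(1)$. Among these, Donini, Feruglio, Matias and Zwirner \cite{dfmz} singled out the fermiophobic (FP) model, where no quark or lepton feels $SU(2)_R$ and the Higgs sector contains two doublets and a bidoublet. From a numerical fit and from collider cross-sections they concluded that the new bosons may be light, but that observable effects must involve the $Z'$ or the extra scalars rather than the $W'$.

Later analyses have proceeded mostly one model at a time. The global fit of \cite{hsyy}, performed at leading order in the ratio of the breaking scales, gives $m_{W'}\gtrsim0.7$~TeV in a variant of the FP model, and related studies can be found in \cite{models}. In effective descriptions \cite{eft} an isosinglet $W'$ is introduced on its own, so that its mass is unrelated to neutral currents. Tree-level unitarity is known to call for a $Z'$ in most $W'$ models \cite{bjz}, and its consequences have been worked out for specific sets of vector bosons \cite{bjz,others}. For the oblique parameters $\hat W$ and $\hat Y$ \cite{bprs}, which describe $Z'$ exchange in fermiophobic theories, the general lower bound is positivity, $\hat W,\hat Y\ge0$ \cite{ccms,mrr}. This leaves open whether a larger group or Higgs sector could hide a light $W'$ from neutral currents altogether.

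To settle the question we consider all theories with the following properties: (i)~the gauge group is compact, and is broken exactly to $SU(3)_c\times U(1)_{em}$; (ii)~the breaking is due to finitely many scalar fields, in any representations; (iii)~the fermions are arbitrary, but include the electron; (iv)~all kinetic terms are canonical. We work at tree level throughout. We call a theory \emph{fermiophobic} if, in addition, its group is $SU(3)_c\times SU(2)_L\times U(1)_{\tilde Y}\times G'$, and the known fermions have their SM charges and are singlets of $G'$.

Let $C$ be the coefficient of the contact interaction generated by $Z'$ exchange in the combination of electron currents that does not couple to the $Z$. Our main result is the inequality (\ref{master}). For any set of vector bosons with charges $Q_i$ and masses $m_i$ that do not couple to the electron, it reduces to
\begin{equation}
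e^4\sum_i\frac{Q_i^2}{m_i^2}\;\le\; g_*^2\,C\,. \label{intro}
\end{equation}
Here $g_*$ depends on the Higgs representations, and equals the gauge coupling for an $SU(2)$ broken by doublets. The two factors on the right correspond to the two sectors to which ref.~\cite{dfmz} attributed all observable effects. A second inequality, (\ref{second}), needs only the largest gauge coupling and the largest electric charge among the scalars.

The coupling sum rule from which we start is standard \cite{lsclt,ghw}, and so is the use of the Schwarz inequality to relate a form factor to a spectral function \cite{okubo}. The factor $4/3$ that appears below for singly charged scalars is that of the known $WW\to WW$ sum rule \cite{ghw}. To our knowledge, the inequalities (\ref{master}) and (\ref{second}) and their optimality are new.

Section~2 describes masses and interactions in a form valid for any group. In section~3 we prove the two inequalities, apply them to charged currents and to the $Z'$ mass, and compare them with published data. The appendices contain the models in which the bounds are attained.

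\section{General structure of the models}

We write the covariant derivative as $\partial_\mu-iA^a_\mu T_a$, where the real fields $A^a_\mu$ are canonically normalized and the hermitean generators $T_a$ include the gauge couplings. For $X=X^aT_a$, with complex coefficients, we define
\begin{equation}
X^\dagger=(X^a)^*T_a\,,\qquad (X,X')=X^aX'^a\,,\qquad \|X\|^2=(X^\dagger,X)\,.
\end{equation}
Gauge invariance of the kinetic terms means that
\begin{equation}
([X,X'],X'')=(X,[X',X''])\,. \label{inv}
\end{equation}
The scalars are collected in a real vector $\phi$, with kinetic term $\frac12|D_\mu\phi|^2$ and vacuum expectation value (VEV) $v$. On $\phi$ the $T_a$ are imaginary matrices, so that
\begin{equation}
(X\phi)^*=-X^\dagger\phi\qquad(\phi\ \text{real})\,. \label{real}
\end{equation}
We denote hermitean products of scalar or fermion vectors by $\la\,\cdot\,,\cdot\,\ra$. Scalar multiplets without a VEV play no role and may be omitted everywhere below.

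\subsection{Mass spectrum}

The vector boson mass matrix, ${\cal M}^2_{ab}=\la T_av,T_bv\ra$, commutes with the unbroken group. We can therefore choose an orthonormal basis of eigenvectors that contains:
\begin{itemize}
\item generators $E_i$ with $[Q,E_i]=Q_iE_i$, $Q_i>0$ and $(E_i^\dagger,E_j)=\delta_{ij}$, together with their conjugates. They correspond to the charged bosons $V_i$, of mass $m_i>0$, and include the $W$. Colours, if any, are counted separately;
\item hermitean generators $N_A$ for the neutral colour singlets. These are $N_\gamma=eQ$, $N_Z$, and the $N_k$ of the $Z'$ bosons, of mass $\mu_k>0$.
\end{itemize}
The eigenvalue equations state that, for every $X$,
\begin{equation}
\la E_iv,Xv\ra=m_i^2\,(E_i^\dagger,X)\,,\qquad \la N_kv,Xv\ra=\mu_k^2\,(N_k,X)\,. \label{eig}
\end{equation}
In particular the vectors $E_iv$ are mutually orthogonal, with norms $m_i$. By (\ref{real}) the same is true of the $E_i^\dagger v$.

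Let $P$ be the projector on the neutral colour-singlet scalars. The vectors $N_kv/\mu_k$ are orthonormal and lie in its range. Bessel's inequality and (\ref{eig}) then give
\begin{equation}
\sum_k\mu_k^2\,|(N_k,X)|^2\le|PXv|^2\,. \label{bessel}
\end{equation}

\subsection{Interactions}

\subsubsection{Gauge interactions of the electron}

Let $\psi_L$ and $\psi_R$ be the unit vectors that represent the electron among the left- and right-handed fermions. Its neutral couplings are $\ell_A=\la\psi_L,N_A\psi_L\ra$ and $r_A=\la\psi_R,N_A\psi_R\ra$. The effective mixing angle measured at the $Z$ pole is
\begin{equation}
s^2\equiv\frac{r_Z}{2(r_Z-\ell_Z)}\simeq0.231\,,\qquad c^2\equiv1-s^2\,.
\end{equation}
We introduce the linear function
\begin{equation}
F(X)=-2s^2\la\psi_L,X\psi_L\ra-(1-2s^2)\la\psi_R,X\psi_R\ra\,,
\qquad \lambda_A\equiv F(N_A)\,. \label{F}
\end{equation}
The weights are chosen so that $\lambda_\gamma=e$ and $\lambda_Z=0$ exactly. Since $s^2$ is close to $1/4$, this combination is nearly the vector current.

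If the amplitudes for neutral vector exchange between two electrons are averaged over chiralities with the same weights, the $Z$ pole drops out. The result is
\begin{equation}
\sum_A\frac{\lambda_A^2}{q^2-m_A^2}=\frac{e^2}{q^2}-C(-q^2)\,,\qquad
C(t)\equiv\sum_k\frac{\lambda_k^2}{\mu_k^2+t}\,. \label{amp}
\end{equation}
The contact coefficient of the introduction is $C\equiv C(0)$.

The function $F$ is invariant under the unbroken group, so it vanishes on all charged or coloured generators. Hence
\begin{equation}
F(X)=e^2\,(Q,X)+\sum_k\lambda_k\,(N_k,X)\,. \label{Fexp}
\end{equation}
Take $X=[E_i,E_j^\dagger]$. By (\ref{inv}), $(Q,[E_i,E_j^\dagger])=Q_i\delta_{ij}$, and we obtain the sum rule
\begin{equation}
\Delta_{ij}\equiv e^2Q_i\,\delta_{ij}-G_{ij}=-\sum_k\lambda_k\,(N_k,[E_i,E_j^\dagger])\,,
\qquad G_{ij}\equiv F([E_i,E_j^\dagger])\,. \label{sumrule}
\end{equation}
This is the condition that cancels the growth with energy of $e^+e^-\to V_i\bar V_j$ \cite{lsclt,ghw}, with the $Z$ projected out.

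The matrix $G_{ij}$ is bilinear in the couplings of $V_i$ and $V_j$ between the electron and any other fermion, known or exotic. It vanishes for bosons that have no such couplings. In a fermiophobic theory $E_i$ acts on the leptons as $g_iT_L^+/\sqrt2$, where we can choose $g_i\ge0$. Then $[E_i,E_j^\dagger]$ acts as $g_ig_jT_{3L}$, and
\begin{equation}
G_{ij}=s^2g_ig_j\,. \label{Gfp}
\end{equation}
For the SM $W$ boson this gives $\Delta=0$, as it must in the absence of a $Z'$. Table~\ref{tab} lists $G$ for the $W'$ of the five models classified in \cite{dfmz}.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|}
\hline
Model & $G_{W'W'}$\\
\hline
fermiophobic, leptophobic & $s^2g^2\sin^2\alpha_\pm$\\
left-right, hadrophobic & $s^2g^2\sin^2\alpha_\pm+\frac12(1-2s^2)\,g_R^2\cos^2\alpha_\pm$\\
ununified & $s^2g_R^2\cos^2\alpha_\pm$\\
\hline
\end{tabular}
\caption{\it The electron coupling entering the sum rule, for $W'=-\sin\alpha_\pm W_L+\cos\alpha_\pm W_R$. The couplings of $SU(2)_L$ and $SU(2)_R$ are $g$ and $g_R$.}
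\label{tab}
\end{table}

\subsubsection{Other interactions}

In a neutral background $\phi$, the field $V_i$ has a mass term with coefficient $|E_i\phi|^2$. Given weights $p_i\ge0$, we define
\begin{equation}
g_p^2\equiv4\max\Big\{\sum_ip_i\,|E_i\phi|^2\;:\;\phi=P\phi\ \text{real},\ |\phi|=1\Big\}\,. \label{gp}
\end{equation}
We write $g_*$ for $g_p$ when $p_i=1$ on a chosen set of bosons and $p_i=0$ on the others. Thus $g_*^2$ is the largest $V\bar V\phi\phi$ coupling of the set. For one unmixed $SU(2)$ with coupling $g_R$, a neutral scalar of isospin $j$ and third component $T_3$ gives $2g_R^2[j(j+1)-T_3^2]$. This equals $g_R^2$ for a doublet and $2g_R^2$ for the usual triplet $\Delta_R$.

The matrix $S_p=\sum_ip_i(E_iE_i^\dagger+E_i^\dagger E_i)$ is real and symmetric. By (\ref{real}), $\la\phi,S_p\phi\ra=2\sum_ip_i|E_i\phi|^2$ for real $\phi$. The largest eigenvalue of $PS_pP$ is therefore $g_p^2/2$, and for any complex $\phi=P\phi$
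\begin{equation}
\sum_ip_i\big(|E_i\phi|^2+|E_i^\dagger\phi|^2\big)\le\tfrac12\,g_p^2\,|\phi|^2\,. \label{Sbound}
\end{equation}

Finally, we call $\gm$ the largest length, in the metric $(\,\cdot\,,\cdot\,)$, of an electrically charged root. For an $SU(N)$ factor with the usual normalization, the roots have length equal to the gauge coupling. Abelian couplings do not enter $\gm$.

\section{Phenomenology of the charged gauge bosons}

\subsection{Tree-level bound on the charged spectrum}

We now show that, in every theory satisfying (i)--(iv) and for all weights $p_i\ge0$,
\begin{equation}
\boxed{\;\sum_{i,j}\frac{2\,p_ip_j\,|\Delta_{ij}|^2}{p_im_i^2+p_jm_j^2}\;\le\;g_p^2\,C\;} \label{master}
\end{equation}
where the sum runs over the bosons with non-zero weight.

Set $\hat E_i=\sqrt{p_i}\,E_i$ and $X=\sum_{ij}w_{ij}[\hat E_i,\hat E_j^\dagger]$, with coefficients $w_{ij}$ to be chosen. The sum rule (\ref{sumrule}), the Schwarz inequality and (\ref{bessel}) give
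\begin{equation}
\Big|\sum_{ij}w_{ij}\sqrt{p_ip_j}\,\Delta_{ij}\Big|^2
=\Big|\sum_k\frac{\lambda_k}{\mu_k}\,\mu_k\,(N_k,X)\Big|^2\le C\,|PXv|^2\,. \label{step1}
\end{equation}
To estimate the right-hand side we write
\begin{equation}
Xv=\sum_i\hat E_i\,a_i-\sum_j\hat E_j^\dagger\,b_j\,,\qquad
a_i=\sum_jw_{ij}\hat E_j^\dagger v\,,\qquad b_j=\sum_iw_{ij}\hat E_iv\,.
\end{equation}
The orthogonality noted after (\ref{eig}) implies
\begin{equation}
\sum_i|a_i|^2+\sum_j|b_j|^2=\sum_{ij}|w_{ij}|^2\,(p_im_i^2+p_jm_j^2)\,.
\end{equation}
For a unit vector $\phi=P\phi$ we have
$\la\phi,Xv\ra=\sum_i\la\hat E_i^\dagger\phi,a_i\ra-\sum_j\la\hat E_j\phi,b_j\ra$.
We apply the Schwarz inequality to this sum, use (\ref{Sbound}), and maximize over $\phi$:
\begin{equation}
|PXv|^2\le\tfrac12\,g_p^2\sum_{ij}|w_{ij}|^2\,(p_im_i^2+p_jm_j^2)\,. \label{step2}
\end{equation}
Now choose $w_{ij}=\sqrt{p_ip_j}\,\Delta_{ij}^*/(p_im_i^2+p_jm_j^2)$, and call $2L$ the left-hand side of (\ref{master}). Eqs.~(\ref{step1}) and (\ref{step2}) become $L^2\le\frac12g_p^2\,C\,L$, which proves (\ref{master}).

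Keeping only the diagonal terms, for any set of charged bosons,
\begin{equation}
\sum_i\frac{(e^2Q_i-G_{ii})^2}{m_i^2}\le g_*^2\,C\,. \label{floor}
\end{equation}
For $G_{ii}=0$ this is eq.~(\ref{intro}). Switching off the fermion couplings of a $W'$ therefore does not remove its indirect effects. Its electric charge alone forces a contact interaction at tree level. The bound (\ref{floor}) is empty only if the boson couples to the electron with a definite electroweak strength, $G_{ii}=e^2Q_i$.

In appendix~A we construct models with any number of $W'$ bosons, of arbitrary masses and couplings, for which (\ref{master}) is an exact equality. A limit of these models saturates (\ref{floor}). Neither constant can be improved.

The same proof sharpens the positivity of the oblique parameters. Consider a fermiophobic theory, and neglect electroweak breaking in the heavy sector. Then $g_wT_3$ and $g'Y$ are unbroken orthonormal generators, where $g_w$ and $g'$ are the low-energy couplings. Write the fermion couplings of the $k$-th $Z'$ as $g_k^LT_{3L}+g_k^Y\tilde Y$, so that \cite{ccms}
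\begin{equation}
\hat W=\frac{m_W^2}{g_w^2}\sum_k\frac{(g_k^L)^2}{\mu_k^2}\,,\qquad
\hat Y=\frac{m_W^2}{g'^2}\sum_k\frac{(g_k^Y)^2}{\mu_k^2}\,.
\end{equation}
Replace $F(X)$ by the coefficient of $T_{3L}$, or of $\tilde Y$, in the action of $X$ on the leptons. The first term of (\ref{Fexp}) becomes $g_w^2(T_3,X)$, or $g'^2(Y,X)$, and the other steps are unchanged. For heavy bosons with $g_i=0$, weak isospin $T_{3i}$ and hypercharge $Y_i$, we find
\begin{equation}
\hat W\ge\frac{g_w^2m_W^2}{g_*^2}\sum_i\frac{T_{3i}^2}{m_i^2}\,,\qquad
\hat Y\ge\frac{g'^2m_W^2}{g_*^2}\sum_i\frac{Y_i^2}{m_i^2}\,. \label{WY}
\end{equation}

\subsection{Dependence on the scalar sector}

The quantity $g_*$ requires some knowledge of the Higgs representations. Moreover, $C$ could in principle be dominated by a very light and weakly coupled $Z'$, invisible at high energy. For a single boson both drawbacks can be removed.

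Let $V$ have generator $E$, charge $Q_V$ and mass $m$, and put $\Delta=\Delta_{VV}$. Let $n$ be the largest integer such that $nQ_V$ does not exceed the largest electric charge among the scalar fields, would-be Goldstone bosons included. Since $Ev\neq0$, we have $n\ge1$. We claim that, for all $t\ge0$,
\begin{equation}
\boxed{\;C(t)\ge\frac{\Delta^2}{\gm^2\,(K_nm^2+t)}\;}\qquad
K_1=\frac43\,,\qquad K_n=n+1\quad(n\ge2)\,. \label{second}
\end{equation}
Define $H=[E,E^\dagger]$. From (\ref{sumrule}), the Schwarz inequality and (\ref{bessel}),
\begin{equation}
\Delta^2\le C(t)\sum_k(\mu_k^2+t)\,(N_k,H)^2\le C(t)\,\big(|Hv|^2+t\,\|H\|^2\big)\,.
\end{equation}
It is thus enough to prove that $\|H\|\le\gm$ and $|Hv|^2\le K_n\gm^2m^2$.

The generator $H$ is hermitean and commutes with $Q$, so we can choose a Cartan subalgebra containing both. Expand $E=\sum_\alpha c_\alpha E_\alpha$ in orthonormal root vectors. Only roots of charge $Q_V$ occur, and $\sum_\alpha|c_\alpha|^2=1$. For any $N$ in the Cartan subalgebra, (\ref{inv}) gives $(N,H)=([N,E],E^\dagger)=\sum_\alpha|c_\alpha|^2\,(N,\alpha)$. Hence
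\begin{equation}
H=\sum_\alpha|c_\alpha|^2\,\alpha\,,\qquad\|H\|\le\gm\,. \label{convex}
\end{equation}

Next we compute the expectation value of $H$ in the Goldstone direction $Ev$. Using (\ref{eig}) and (\ref{inv}),
\begin{equation}
\la Ev,HEv\ra=\la Ev,[H,E]v\ra+\la E^\dagger Ev,Hv\ra
=m^2\|H\|^2+\la E^\dagger Ev,Hv\ra\,.
\end{equation}
With $S=EE^\dagger+E^\dagger E$ we have $E^\dagger Ev=\frac12(Sv-Hv)$, where $Sv$ is real and $Hv$ is imaginary. Taking real parts,
\begin{equation}
|Hv|^2=2m^2\|H\|^2-2\,\la Ev,HEv\ra\,. \label{gold}
\end{equation}

We need a lower bound on the last expectation value. Let $\omega$ be a weight of charge $Q_V$ in the scalar representation, and let $\alpha$ be one of the roots in (\ref{convex}). The weights $\omega+k\alpha$ form a string with $-k_-\le k\le k_+$, and $2(\omega,\alpha)=(k_--k_+)\|\alpha\|^2$ \cite{humphreys}. The top of the string has charge $(k_++1)Q_V$, so $k_+\le n-1$. Therefore $(\omega,\alpha)\ge-\frac12(n-1)\gm^2$.

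By (\ref{convex}), the same lower bound holds for every eigenvalue $(\omega,H)$ of $H$ on the scalars of charge $Q_V$. The vector $Ev$ has this charge and has norm $m$. Eq.~(\ref{gold}) then gives
\begin{equation}
|Hv|^2\le2m^2\gm^2+(n-1)\,m^2\gm^2=(n+1)\,\gm^2m^2\,.
\end{equation}
For $n=1$ we can do better, because $E^2v=0$. In this case
\begin{equation}
\la Ev,HEv\ra=|E^\dagger Ev|^2=\tfrac14\big(|Sv|^2+|Hv|^2\big)\ge\tfrac14|Hv|^2\,,
\end{equation}
and (\ref{gold}) gives $|Hv|^2\le\frac43m^2\|H\|^2$. This completes the proof of (\ref{second}).

Appendix~A shows that (\ref{second}) fails if $K_n$ is replaced by any number smaller than $n$. The optimal constant thus lies between $n$ and $K_n$. At fixed mass and with bounded gauge couplings, a fermiophobic $W'$ can decouple from neutral currents only if the theory contains scalars of arbitrarily large electric charge. Enlarging the gauge group does not help.

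Eq.~(\ref{second}) holds for any $Z'$ spectrum. For $G_{VV}=0$, it says that at space-like momentum $q^2=-t$ the amplitude (\ref{amp}) exceeds its QED value by a fraction
\begin{equation}
\frac{t\,C(t)}{e^2}\ge\frac{e^2Q_V^2}{\gm^2}\,\frac{t}{K_nm^2+t}\,. \label{shift}
\end{equation}

\subsection{Charged currents and the $Z'$ mass}

The off-diagonal terms of (\ref{master}) bound the fermion couplings of the $W'$ bosons from above. Consider a fermiophobic theory, label the $W$ by $i=0$, and define the charged-current contact coefficient
\begin{equation}
C_\pm=\sum_{i\ne0}\frac{g_i^2}{m_i^2}\,.
\end{equation}
Let $m_{W'}$ be the smallest mass that contributes to this sum, and put $\rho=m_W/m_{W'}$. Let $g_*$ refer to the bosons that contribute, and let $\kappa$ be the corresponding quantity for the $W$ alone. In the SM, $\kappa=g$.

Choose $p_0=1$, and $p_i=p$ for the contributing bosons. Then $g_p^2\le\kappa^2+p\,g_*^2$ and $m_W^2+p\,m_i^2\le(\rho^2+p)\,m_i^2$. Keeping the terms $(0,i)$ and $(i,0)$ of (\ref{master}), with $\Delta_{0i}=-s^2g_0g_i$, we obtain
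\begin{equation}
4s^4g_0^2\,C_\pm\le(1+\rho^2/p)\,(\kappa^2+p\,g_*^2)\,C\,.
\end{equation}
The best choice is $p=\rho\kappa/g_*$, which gives
\begin{equation}
s^4\,C_\pm\le\Big(\frac{\kappa+\rho\,g_*}{2g_0}\Big)^2\,C\,. \label{ceiling}
\end{equation}
In no fermiophobic theory can $W'$ exchange occur without a corresponding amount of $Z'$ exchange. Equality is reached in a limit of the FP model itself, as shown in appendix~B.

We can also bound the mass $\mu$ of the lightest $Z'$ with $\lambda_k\ne0$. Define $\lambda_{\rm tot}^2=\sum_k\lambda_k^2$, so that $C\le\lambda_{\rm tot}^2/\mu^2$. Eq.~(\ref{floor}) for one boson, and eq.~(\ref{second}) for $t=0$ and $t\to\infty$, give
\begin{equation}
\mu\le\min\big(g_*,\sqrt{K_n}\,\gm\big)\,\frac{\lambda_{\rm tot}}{|\Delta|}\,m\,,
\qquad \lambda_{\rm tot}\ge\frac{|\Delta|}{\gm}\,. \label{zmass}
\end{equation}
In a fermiophobic theory the completeness of the $N_A$ fixes $\lambda_{\rm tot}^2=s^4g^2+c^4\tilde g^2-e^2$, where $\tilde g$ is the $U(1)_{\tilde Y}$ coupling. For $SU(2)_R$ broken by a doublet, and negligible electroweak breaking, the first bound reads $\mu^2\le m^2g_R^2/(g_R^2-g'^2)$. This is precisely the $Z'$ mass of that model. Unlike the partial-wave limits of \cite{bjz}, eq.~(\ref{zmass}) allows for any number of vector bosons and involves no expansion in the mixing angles.

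\subsection{Comparison with electroweak data}

We now specialize to fermiophobic theories whose $Z'$ bosons are well above the LEP2 energies. Comparing (\ref{amp}) with eqs.~(10) and (11) of \cite{bprs}, to first order in the deviations from the SM,
\begin{equation}
C=\frac{e^2}{m_W^2}\,\varepsilon_{\gamma\gamma}\,,\qquad
\varepsilon_{\gamma\gamma}=s^2\hat W+2sc\,\hat X+c^2\hat Y\,.
\end{equation}
The LEP2 determination, eq.~(12) of \cite{bprs}, is
\begin{equation}
10^3\hat X=-2.3\pm3.5\,,\qquad10^3\hat Y=4.2\pm4.9\,,\qquad10^3\hat W=-2.7\pm2.0\,,
\end{equation}
with correlations $-0.96$, $0.84$ and $-0.92$ for the pairs $\hat X\hat Y$, $\hat X\hat W$ and $\hat Y\hat W$. Propagating the errors gives $\varepsilon_{\gamma\gamma}=(0.7\pm0.9)\times10^{-3}$. We take $\varepsilon_{\gamma\gamma}<2.5\times10^{-3}$, about two standard deviations above the central value. With $e\,m_W\simeq25.1$~GeV, and for bosons with $g_i^2\ll g^2$, eq.~(\ref{floor}) becomes
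\begin{equation}
g_*\Big(\sum_i\frac{Q_i^2}{m_i^2}\Big)^{-1/2}>0.50\ {\rm TeV}\,. \label{lep}
\end{equation}
For one such boson of unit charge, eq.~(\ref{second}) gives $\gm m>0.43$~TeV if there are no doubly charged scalars. It gives $\gm m>0.29$~TeV if the scalar charges do not exceed two. These limits need no information on decay modes, on the scalar potential or on the rest of the gauge group.

In the FP model with small mixing, (\ref{lep}) reads $x\,m_{W'}>0.77$~TeV, where $x=g_R/g$. This excludes the points $(x,m_{W'}/{\rm GeV})=(0.6,500)$, $(0.6,1000)$ and $(1,500)$ accepted by the fit of \cite{dfmz}. Their $Z'$ masses, about 1.2, 2.5 and 0.6~TeV, justify the contact approximation.

If the $Z'$ bosons are heavy even on the LHC scale, Drell--Yan data are more powerful. The one-parameter CMS limits quoted in \cite{lhc} are $\hat W<1.6\times10^{-4}$ and $\hat Y<3.5\times10^{-4}$. Inserted in (\ref{WY}), they indicate $g_*m\gtrsim1.5$~TeV for an isosinglet $W'$, and $g_*m\gtrsim4$~TeV for an isotriplet with $g_i=0$. A lighter boson then signals a $Z'$ too light to be treated as a contact term at the LHC.

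Projections for FCC-ee improve on LEP2 by up to two orders of magnitude in fermion-pair observables \cite{fcc}. If that gain carries over to $\varepsilon_{\gamma\gamma}$, the right-hand side of (\ref{lep}) becomes 5~TeV. For $\gm^2\le4\pi$ and no doubly charged scalars, this would test every weakly mixed fermiophobic $W'$ below about 1~TeV, provided the $Z'$ bosons are well above the collider energy.

Some limitations should be kept in mind. We have not computed loop corrections, which we expect to be of relative order $g_*^2/16\pi^2$. When a $Z'$ lies at or below the energy of an experiment, the contact limits above do not apply, and (\ref{shift}) must be compared with the data directly. We have not carried out that analysis. Finally, within a specified model, dedicated fits \cite{hsyy,models} and resonance searches can give stronger numerical limits than (\ref{lep}), and they constrain $\alpha_\pm$ far better than (\ref{ceiling}). What our bounds add is that they survive any change of the group or of the Higgs sector.

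To conclude, in any spontaneously broken gauge theory satisfying (i)--(iv) the charged vector bosons are controlled by one neutral-current coefficient and one coupling of the Higgs sector, through the optimal inequality (\ref{master}). In fermiophobic theories this turns the numerical conclusion of \cite{dfmz} into an exact statement. It also replaces the positivity of $\hat W$ and $\hat Y$ by lower bounds fixed by the charged spectrum. At fixed mass, the only ways to weaken the neutral-current signal of a fermiophobic $W'$ are a large gauge coupling or scalars of large electric charge, and (\ref{second}) shows how much each can achieve.

\appendix
\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we exhibit models that saturate (\ref{master}). Take the electroweak group $SU(2)_0\times SU(2)_1\times\dots\times SU(2)_\nu\times U(1)_{\tilde Y}$, with $SU(2)_0=SU(2)_L$, non-abelian couplings $\hat g_a$ ($\hat g_0=g$), and $Q=\sum_aT_3^{(a)}+\tilde Y$. The fermions are singlets of the extra factors.

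For each $a$ introduce a complex multiplet $\Phi_a$, with isospin $j_a$ under $SU(2)_a$ and $\tilde Y=-j_a$, where $j_0=1/2$. Its only neutral component has $T_3^{(a)}=j_a$, and acquires a VEV of norm $v_a$. Such a vacuum minimizes a potential made of the non-negative terms $(|\Phi_a|^2-v_a^2/2)^2$ and $j_a^2|\Phi_a|^4-(\Phi_a^\dagger\vec T^{(a)}\Phi_a)^2$.

The charged bosons do not mix, and $\Delta_{ab}$ is diagonal:
\begin{equation}
m_a^2=\tfrac12\,j_a\hat g_a^2v_a^2\,,\qquad\Delta_{00}=e^2-s^2g^2\,,\qquad\Delta_{aa}=e^2\quad(a\ge1)\,.
\end{equation}
The neutral bosons do mix, but $C$ can be found without diagonalizing their mass matrix. Expanding $X$ in the $N_A$ and using (\ref{Fexp}), one sees that
\begin{equation}
C=\max_X\Big\{2\big[F(X)-e^2(Q,X)\big]-|Xv|^2\Big\}\,,
\end{equation}
where $X$ runs over the hermitean neutral colour-singlet generators. The expression in braces is unchanged if a multiple of $Q$ is added to $X$, so we may take $X=\sum_a\xi_aT_3^{(a)}$. Then
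\begin{equation}
F(X)=s^2\xi_0\,,\qquad(Q,X)=\sum_a\frac{\xi_a}{\hat g_a^2}\,,\qquad|Xv|^2=\sum_aj_a^2v_a^2\xi_a^2\,.
\end{equation}
The term in square brackets is $-\sum_a\xi_a\Delta_{aa}/\hat g_a^2$, and maximizing over the $\xi_a$ gives
\begin{equation}
C=\sum_{a=0}^{\nu}\frac{\Delta_{aa}^2}{\hat g_a^4\,j_a^2v_a^2}
=\sum_{a=0}^{\nu}\frac{\Delta_{aa}^2}{2j_a\hat g_a^2\,m_a^2}\,. \label{exactC}
\end{equation}
The weights $p_a=1/(2j_a\hat g_a^2)$ give $g_p=1$ in (\ref{gp}). With these weights, (\ref{exactC}) is eq.~(\ref{master}) with the equality sign, for all values of the parameters.

Now let $v_0\to0$. The $Z$ eigenvector tends to the SM one, with corrections of order $v_0^2$. Hence $\Delta_{00}={\cal O}(v_0^2)$, and the $a=0$ term of (\ref{exactC}) vanishes in the limit. If the products $2j_a\hat g_a^2$ with $a\ge1$ are all equal, their common value is $g_*^2$ and (\ref{floor}) is saturated.

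Finally, take $\nu=1$ and $\hat g_1\ge g$. Then $\gm=\hat g_1$, the largest scalar charge is $n=2j_1$, and $C\to e^4/(n\,\gm^2m_1^2)$. The constant $K_n$ in (\ref{second}) therefore cannot be smaller than $n$.

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Here we evaluate the bounds in the FP model of \cite{dfmz}. Let $v_L$, $v_R$ and $v_{1,2}$ be the neutral components of the two doublets and of the bidoublet, and put $u^2=|v_1|^2+|v_2|^2$, so that $|\phi|^2=|v_L|^2+|v_R|^2+u^2$. For $E=(a\,gT_L^++b\,g_RT_R^+)/\sqrt2$, with $a$ and $b$ real,
\begin{equation}
4|E\phi|^2=a^2g^2\big(|v_L|^2+u^2\big)+b^2g_R^2\big(|v_R|^2+u^2\big)-4ab\,g\,g_R\,{\rm Re}(v_1^*v_2)\,.
\end{equation}
The maximum for $|\phi|=1$ is $(|a|g+|b|g_R)^2$, and is attained on the bidoublet. Therefore
\begin{equation}
\kappa=g|\cos\alpha_\pm|+g_R|\sin\alpha_\pm|\,,\qquad g_*=g|\sin\alpha_\pm|+g_R|\cos\alpha_\pm|\,.
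\end{equation}
For all values of the parameters, eq.~(\ref{floor}) gives
\begin{equation}
m_{W'}\sqrt C\ge\frac{|e^2-s^2g^2\sin^2\alpha_\pm|}{g\,\big(|\sin\alpha_\pm|+x|\cos\alpha_\pm|\big)}\,.
\end{equation}
By appendix~A, equality is approached for $u=0$ and $v_L/v_R\to0$.

The bound (\ref{ceiling}) is saturated in the opposite corner, $v_R=0$, $v_1=v_2$ and $v_L/u\to0$. There $\rho\to0$ and $|\tan\alpha_\pm|=g/g_R$, so that
\begin{equation}
g_0=\frac{g\,g_R}{\sqrt{g^2+g_R^2}}\,,\qquad g_1=\frac{g^2}{\sqrt{g^2+g_R^2}}\,,\qquad\kappa=2g_0\,.
\end{equation}
The $Z'$ is degenerate with the $W'$, and couples to the fermions as $\pm g_1T_{3L}$. Hence $|\lambda_{Z'}|=s^2g_1$ and $C=s^4C_\pm$, which is (\ref{ceiling}) with the equality sign.

\end{document}
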